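\documentclass[reqno,centertags,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,amsfonts}
\usepackage[margin=1.1in]{geometry}

\newcommand{\bbR}{{\mathbb{R}}}
\newcommand{\bbZ}{{\mathbb{Z}}}
\newcommand{\bbC}{{\mathbb{C}}}
\newcommand{\eps}{\varepsilon}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Relaxation Enhancement via Parseval's Identity]
{A Short Proof of the Relaxation Enhancement Criterion for
Time-Periodic Flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Kiselev, Shterenberg, and
Zlato\v s that a time-periodic incompressible flow is
relaxation-enhancing exactly when its period operator has no
non-constant $H^1$ eigenfunction. The proof covers the abstract
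Hilbert space form of the theorem, under the original hypotheses. We
sample the solution once per period and apply Parseval's identity to
the samples. The spectral decomposition of the period operator, the
RAGE theorem, and the Gearhart--Pr\"uss theorem are not needed. The
argument gives an explicit decay bound, and it applies to the porous
medium equation as well.
\end{abstract}

\maketitle

\section{Introduction}

This note is about time-periodic flows which, when run fast enough,
bring a diffusing scalar close to equilibrium in an arbitrarily short
time. Let $M$ be a smooth compact Riemannian manifold or a bounded
$C^2$ domain in $\bbR^d$. Let $u(x,t)$ be a Lipschitz divergence-free
vector field on $M$ with period $p$ in time. The scalar obeys
\begin{equation}\label{pde}
\partial_t\phi^A+Au(x,At)\cdot\nabla\phi^A=\Delta\phi^A,
\qquad \phi^A(\cdot,0)=\phi_0,
\end{equation}
where $A>0$ is large. If $M$ has a boundary, then $u$ is tangent to it
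and $\phi^A$ satisfies the Neumann condition. The mean $\bar\phi_0$ of
the initial datum is conserved. The following notion goes back to
Constantin, Kiselev, Ryzhik, and Zlato\v s \cite{CKRZ}.

\begin{definition}\label{relaxdef}
The flow $u$ is {\it relaxation-enhancing} if for each $\tau>0$ one
has $\|\phi^A(\cdot,\tau)-\bar\phi_0\|_{L^2(M)}\to0$ as $A\to\infty$,
uniformly over all $\phi_0$ with $\|\phi_0\|_{L^2(M)}=1$.
\end{definition}

Let $X_t:M\to M$ be the flow map of $u$ from time $0$ to time $t$. It
preserves volume, so $U(t)\psi\equiv\psi\circ X_t^{-1}$ is a unitary
operator on the complex space $L^2(M)$. Our goal is a simple proof of
the main result of Kiselev, Shterenberg, and Zlato\v s \cite{KSZ}.

\begin{theorem}\label{fluid}
The flow $u$ is relaxation-enhancing if and only if every
eigenfunction of $U(p)$ that lies in $H^1(M)$ is constant.
\end{theorem}

{\it Remarks.} 1. The difficult implication is ``if''. The proof in
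\cite{KSZ} follows the one for stationary flows in \cite{CKRZ}. It
splits the solution between the continuous and point spectral subspaces
of $U(p)$, treats the first part by the RAGE theorem, and proves a
uniform $H^1$ growth estimate for the second. These bounds are then
combined and iterated along a sequence of stopping times. A spectral
splitting also underlies the extensions in \cite{Z,CHV}, and we know of
no earlier proof of Theorem~\ref{fluid} that avoids it.
\smallskip

2. For stationary flows a much simpler proof is due to Wei \cite{W},
whose work is the closest to ours. Building on \cite{HS}, he proves a
sharp Gearhart--Pr\"uss theorem by means of Plancherel's identity in
time, and he then bounds the resolvent of $-\Delta+Au\cdot\nabla$ by a
compactness argument. His proof needs less regularity of $u$, but it
requires a generator that does not depend on time.
\smallskip

We work in the abstract setting of \cite{KSZ}. Let $H$ be a separable
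complex Hilbert space with norm $\|\cdot\|$. Let $\Gamma$ be a
self-adjoint operator on $H$ with an orthonormal basis of eigenvectors
and eigenvalues $0<\lambda_1\le\lambda_2\le\dots\to\infty$. We write
$H^1$ for the domain of $\Gamma^{1/2}$, with norm
$\|\psi\|_1\equiv\|\Gamma^{1/2}\psi\|$, and $H^{-1}$ for its dual. Since
$\lambda_j\to\infty$, closed balls of $H^1$ are compact in $H$.

Let $L(t)$ be a measurable $1$-periodic family of self-adjoint
operators that generates a strongly continuous unitary evolution
$U(t)$. Thus $U(t)\psi_0$ is a weak solution of $\psi'=iL(t)\psi$,
$\psi(0)=\psi_0$. Put $U(t,s)\equiv U(t)U(s)^*$ and $V\equiv U(1)$, so
that by periodicity
\begin{equation}\label{floquet}
U(t+n)=U(t)V^n \qquad (t\in\bbR,\ n\in\bbZ).
\end{equation}
The two hypotheses of \cite{KSZ} are the following bounds, required for
all $\psi\in H^1$ and $s,t\in\bbR$.
\smallskip

{\it Condition 1. $\|L(t)\psi\|\le C_0\|\psi\|_1$, with a fixed
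constant $C_0$.}
\smallskip

{\it Condition 2. $\|U(t,s)\psi\|_1\le B(t-s)\|\psi\|_1$, with a fixed
$B\in L^\infty_{\rm loc}(\bbR)$.}
\smallskip

We set $B_1\equiv\|B\|_{L^\infty(-1,1)}$. The counterpart of
\eqref{pde} is
\begin{equation}\label{eqA}
\frac{d}{dt}\phi^A=iAL(At)\phi^A-\Gamma\phi^A,\qquad \phi^A(0)=\phi_0.
\end{equation}

\begin{definition}
The family $L(t)$ is {\it relaxation-enhancing} if for each $\tau>0$
one has $\|\phi^A(\tau)\|\to0$ as $A\to\infty$, uniformly over unit
vectors $\phi_0\in H$.
\end{definition}

\begin{theorem}\label{main}
Under Conditions 1 and 2, the family $L(t)$ is relaxation-enhancing if
and only if no eigenvector of $V$ lies in $H^1$.
\end{theorem}

Our proof is built on the quantity
\begin{equation}\label{Lambda}
\Lambda(A)\equiv\inf\big\{\|\psi\|_1^2+A\|(z-V)\psi\|^2:\
\psi\in H^1,\ z\in\bbC,\ \|\psi\|=|z|=1\big\}\ge\lambda_1 .
\end{equation}
If $V$ has no eigenvector in $H^1$, then compactness gives
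$\Lambda(A)\to\infty$. We will show that, whatever the spectrum of $V$,
all $A,\tau>0$ and $\|\phi_0\|\le1$ satisfy
\begin{equation}\label{bound}
\|\phi^A(\tau)\|^2\le\frac{1+B_1^2}{\tau\Lambda(A)}.
\end{equation}
The reason is that suitable samples of the solution, taken once per
period, form an approximate orbit of $V$. The squared error in each
step is controlled by the rate of energy loss, so the sum of these over
{\it all} steps is bounded independently of $A$. Parseval's identity
turns this into \eqref{bound}. We never need to know how $V^n$ behaves
for large $n$.

The pairing of a Fourier transform in time with compactness is taken
from \cite{W}, and a similar compactness argument appears earlier in
\cite{BHN}. Inequalities like the one defining $\Lambda(A)$ are called
Hautus tests in control theory, where exploiting them through
Plancherel's identity is a standard device; see \cite{BZ,Mi}, and
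\cite{EZZ} for discrete time. The energy estimates in
Lemma~\ref{energy} come from \cite{CKRZ,KSZ}, and we reprove them. What
is new here is the application of this device to the sampled
dissipative solution, with a test that involves only $V$ and $\Gamma$.

Theorem~\ref{fluid} is a special case of Theorem~\ref{main}, by the
following reduction from \cite{KSZ}.

\begin{proof}[Proof of Theorem \ref{fluid}]
We may assume that $M$ is connected, since otherwise locally constant
functions show that both properties fail. Replacing $u(x,t)$ by
$pu(x,pt)$ and $A$ by $A/p$, we may also assume $p=1$. Take for $H$ the
mean-zero functions in $L^2(M)$, with $\Gamma=-\Delta$ and
$L(t)=iu(\cdot,t)\cdot\nabla$. Then $\|\psi\|_1=\|\nabla\psi\|_{L^2}$,
and Condition~1 holds with $C_0=\|u\|_\infty$. The operator $U(t,s)$ is
composition with the volume-preserving bi-Lipschitz map
$X_s\circ X_t^{-1}$. By Gronwall's inequality the differential of this
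map has norm at most $e^{|t-s|\|\nabla u\|_\infty}$, which gives
Condition~2. Finally, subtracting the mean turns solutions of
\eqref{pde} into solutions of \eqref{eqA}, and non-constant
eigenfunctions of $U(1)$ into eigenvectors of $V$. So
Theorem~\ref{main} applies.
\end{proof}

Linearity of the diffusion plays no role in the proof. In
Section~\ref{poroussec} we use this to recover the result of \cite{KSZ}
on the porous medium equation.

\section{Proof of Theorem \ref{main}}\label{proofsec}

Let $\eps\equiv A^{-1}$ and $\phi(t)\equiv\phi^A(\eps t)$, so that
\begin{equation}\label{eq}
\phi'=iL(t)\phi-\eps\Gamma\phi,\qquad \phi(0)=\phi_0.
\end{equation}
We assume $\|\phi_0\|\le1$ throughout.

Solutions are understood in the usual variational sense
\cite[Chapter XVIII]{DL}. Let $W$ be the space of all
$f\in L^2_{\rm loc}([0,\infty),H^1)$ with
$f'\in L^2_{\rm loc}([0,\infty),H^{-1})$. Each $f\in W$ is continuous
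in $H$, and $\|f\|^2$ is locally absolutely continuous with derivative
$2\Re\langle f',f\rangle$. The operators
$\eps\Gamma-iL(t):H^1\to H^{-1}$ are bounded and coercive uniformly in
$t$, so by Lions' theorem \eqref{eq} has exactly one solution in $W$.
By Conditions 1 and 2, the free solution $t\mapsto U(t,s)\psi$ also
lies in $W$ when $\psi\in H^1$.

\begin{lemma}\label{energy}
The norm $\|\phi(t)\|$ is non-increasing, and
\begin{equation}\label{en}
\int_0^\infty\|\phi(t)\|_1^2\,dt\le\frac A2.
\end{equation}
Moreover, if $0\le s\le t$ and $\phi(s)\in H^1$, then
\begin{equation}\label{comp}
\|\phi(t)-U(t,s)\phi(s)\|^2\le
\frac\eps2\int_s^t\|U(r,s)\phi(s)\|_1^2\,dr.
\end{equation}
\end{lemma}

\begin{proof}
Let $\psi(t)\equiv U(t,s)\phi(s)$. Since $L(t)$ is symmetric, we have
$\frac d{dt}\|\phi\|^2=-2\eps\|\phi\|_1^2$ and
\[
\frac d{dt}\|\phi-\psi\|^2=-2\eps\Re\langle\Gamma\phi,\phi-\psi\rangle
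\le2\eps\big(\|\phi\|_1\|\psi\|_1-\|\phi\|_1^2\big)
\le\frac\eps2\|\psi\|_1^2.
\]
Now integrate both relations.
\end{proof}

The next lemma is the main step.

\begin{lemma}\label{parseval}
If $f_0,f_1,\dots\in H^1$ and $\sum_{n\ge0}\|f_n\|_1^2<\infty$, then
\[
\Lambda(A)\sum_{n\ge0}\|f_n\|^2\le\sum_{n\ge0}\|f_n\|_1^2
+A\|f_0\|^2+A\sum_{n\ge0}\|f_{n+1}-Vf_n\|^2.
\]
\end{lemma}

\begin{proof}
The Fourier series $F(z)\equiv\sum_{n\ge0}z^{-n}f_n$ defines a square
integrable $H^1$-valued function on the circle $|z|=1$, and
\[
(z-V)F(z)=zf_0+\sum_{n\ge0}z^{-n}(f_{n+1}-Vf_n).
\]
By \eqref{Lambda} and homogeneity, for almost every $z$ we have
\[
\Lambda(A)\|F(z)\|^2\le\|F(z)\|_1^2+A\|(z-V)F(z)\|^2.
\]
Average over the circle and apply Parseval's identity to each of the
three terms.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose first that $V$ has a unit eigenvector in $H^1$, and take it as
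$\phi_0$. Its eigenvalue has modulus one, so $\|U(t)\phi_0\|_1$ is
$1$-periodic by \eqref{floquet}, and hence at most $B_1\|\phi_0\|_1$
for almost every $t$. Then \eqref{comp} with $s=0$ and $t=A\tau$ gives
\[
\|\phi^A(\tau)\|\ge1-B_1\|\phi_0\|_1\sqrt{\tau/2}
\qquad\text{for all } A>0.
\]
The right side is positive for small $\tau$, so $L(t)$ is not
relaxation-enhancing.

Suppose next that $V$ has no eigenvector in $H^1$. Then the
non-decreasing function $\Lambda$ tends to infinity. Otherwise there
would be a constant $C$, unit vectors $\psi_k$, and numbers $|z_k|=1$
such that
\[
\|\psi_k\|_1^2+k\|(z_k-V)\psi_k\|^2\le C\qquad(k=1,2,\dots).
\]
Closed balls of $H^1$ are compact in $H$, so along a subsequence
$z_k\to z$ and $\psi_k\to\psi$ in $H$, where $\psi\in H^1$ and
$\|\psi\|=1$. In the limit $V\psi=z\psi$, a contradiction.

It remains to prove \eqref{bound}. By \eqref{en}, the sum
$\sum_{n\ge0}\|\phi(s+n)\|_1^2$ is finite for almost every
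$s\in(0,1)$. Fix such an $s$ with $B(-s)\le B_1$, and put
\[
f_n\equiv U(s)^*\phi(s+n),\qquad n\ge0.
\]
Then $\|f_n\|=\|\phi(s+n)\|\le1$, and Condition 2 gives
$\|f_n\|_1\le B_1\|\phi(s+n)\|_1$. By \eqref{floquet} we have
$U(s+n+1,s+n)=U(s)VU(s)^*$. Hence \eqref{comp} and Condition 2 give
\begin{align*}
\|f_{n+1}-Vf_n\|^2&=\|\phi(s+n+1)-U(s+n+1,s+n)\phi(s+n)\|^2\\
&\le\frac\eps2B_1^2\|\phi(s+n)\|_1^2.
\end{align*}
Insert these bounds in Lemma~\ref{parseval}. Since $A\eps=1$, the
result is
\[
\Lambda(A)\sum_{n\ge0}\|\phi(s+n)\|^2\le
A+\frac32B_1^2\sum_{n\ge0}\|\phi(s+n)\|_1^2.
\]
Integrating over $s\in(0,1)$ and using \eqref{en}, we obtain
\[
\Lambda(A)\int_0^\infty\|\phi(t)\|^2\,dt\le A\Big(1+\frac34B_1^2\Big).
\]
Because $\|\phi(t)\|$ is non-increasing, the integral is at least
$A\tau\|\phi(A\tau)\|^2=A\tau\|\phi^A(\tau)\|^2$. This proves
\eqref{bound} and the theorem.
\end{proof}

\section{The porous medium equation}\label{poroussec}

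The equation entered the proof above only through Lemma~\ref{energy}.
The same proof therefore handles
\begin{equation}\label{pm}
\partial_t\phi^A+Au(x,At)\cdot\nabla\phi^A=\Delta\Psi(\phi^A),
\qquad\phi^A(\cdot,0)=\phi_0,
\end{equation}
where $\Psi$ is smooth on $(0,\infty)$ and $\Psi'>0$ there. The porous
medium equation is the case $\Psi(r)=r^q$, $q>1$. As in \cite{KSZ}, we
take $u$ smooth, $M$ a compact manifold without boundary, and
$h\le\phi_0\le h^{-1}$ for some $h>0$. The maximum principle preserves
these bounds, so the problem is uniformly parabolic and has a unique
classical solution (see \cite[Section 3.1]{Vaz}). In
Definition~\ref{relaxdef} we now ask for uniform convergence over such
data for each fixed $h$.

\begin{theorem}\label{porous}
The flow $u$ is relaxation-enhancing for \eqref{pm} if and only if
every eigenfunction of $U(p)$ that lies in $H^1(M)$ is constant.
\end{theorem}

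\begin{proof}
We keep the reductions and notation from the proof of
Theorem~\ref{fluid}. Choose $\kappa\in(0,1]$ with
$\kappa\le\Psi'\le\kappa^{-1}$ on $[h,h^{-1}]$. The mean-zero function
$\phi(t)\equiv\phi^A(\eps t)-\bar\phi_0$ solves
\[
\partial_t\phi+u\cdot\nabla\phi=\eps\nabla\cdot(a\nabla\phi),
\qquad a\equiv\Psi'(\phi+\bar\phi_0)\in[\kappa,\kappa^{-1}].
\]
Therefore $\frac d{dt}\|\phi\|^2\le-2\eps\kappa\|\phi\|_1^2$, and for
$\psi(t)\equiv U(t,s)\phi(s)$ we have
\[
\frac d{dt}\|\phi-\psi\|^2
=2\eps\int_M a\big(\nabla\phi\cdot\nabla\psi-|\nabla\phi|^2\big)
\le\frac\eps{2\kappa}\|\psi\|_1^2.
\]
So Lemma~\ref{energy} holds with the right sides of \eqref{en} and
\eqref{comp} divided by $\kappa$. The computation in
Section~\ref{proofsec} then gives \eqref{bound} with $B_1/\kappa$ in
place of $B_1$, and the ``if'' part follows.

For the converse we build an admissible datum from an eigenfunction,
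much as in \cite{KSZ}. Let $f\in H^1(M)$ be a non-constant
eigenfunction of $U(1)$. Then so is $g\equiv f/(1+|f|)$, because $U(1)$
is a composition operator and the map $w\mapsto w/(1+|w|)$ is
injective, Lipschitz, and commutes with rotations of $\bbC$. After
multiplying $g$ by $i$ if necessary, $\Re g$ is non-constant. Let
$\phi_0\equiv m(2+\Re g)$, with $m>0$ chosen so that $\|\phi_0\|=1$.
Then $m\le\phi_0\le3m$, and for all $t\ge0$
\[
\|\nabla U(t)\phi_0\|\le m\|\nabla U(t)g\|\le mB_1\|\nabla g\|.
\]
The modified estimate \eqref{comp} now gives
\[
\|\phi^A(\tau)-\bar\phi_0\|\ge\|\phi_0-\bar\phi_0\|
-mB_1\|\nabla g\|\sqrt{\tau/(2\kappa)}\qquad\text{for all }A>0,
\]
and the right side is positive for small $\tau$.
\end{proof}

\end{document}
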